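\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\srw}{\textsc{srw}}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Walks excited to the center]{Walks Excited to the Center:\\ Limit Shapes and the Threshold for Recurrence}
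\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For random walk on $\Z^d$, $d\ge2$, which is pushed inward at its first visit to each site, we prove an almost sure shape theorem for drifts that need not be gradients and may decay like $|x|^{-\alpha}$, $0\le\alpha<1$. At the borderline $\alpha=1$, $d\ge3$, we find the exact strength of the drift that separates recurrence from transience.
\end{abstract}

\maketitle

\section{Introduction.}

Among the simplest self-interacting processes are the excited random walks, which differ from simple random walk (\srw) only at their first departure from each site (see the survey \cite{KZ}). An excitation in a fixed direction makes the walk on $\Z^d$, $d\ge2$, transient \cite{BW}. For excitation towards the origin, Kozma outlined a proof of recurrence \cite{K2} and conjectured in \cite{K1} that the range has a limit shape, with radius of order $n^{1/(d+1)}$. The shape conjecture is restated in \cite{DGHS}, where three excitation rules are simulated.

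The conjecture was recently proved in \cite{BNPS} (see also \cite{Ng,Si}) for drifts opposite to a subgradient of a norm, or of a convex gauge. The limit shape is then a ball of that norm, the local times form an explicit cone, and the proofs rest on this explicit solution. Two of the three rules of \cite{DGHS} have drifts of this type. The remaining one does not, and as far as we know the existence of a limit shape has been open for all non-gradient drifts. We prove it here for a class that includes every inward drift which is a Lipschitz function of the direction. We also determine how weak the excitation can be if the walk is to remain recurrent.

A related picture was developed by Dembo, Huang and Sidoravicius \cite{DHS} for \srw\ inside prescribed growing domains $f(t)\bK$, with $\bK$ star-shaped. When the domain grows much more slowly than the walk crosses it, the walk is in equilibrium in a frozen domain, and its returns to the origin are counted by $\int f(t)^{-d}dt$. The theorems of \cite{DHS} do not apply to a domain built by the walk itself, but the picture survives. We show that the equilibrium, domain included, is determined by the number of returns to the origin. By scaling, this forces the range to grow as $f(n)\bK$, with no need to guess $\bK$.

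Specifically, fix probability measures $\{q_x\}_{x\in\Z^d}$, all supported on $\{e\in\Z^d:|e|\le\ell\}$ for some finite $\ell\ge1$. The walk starts at $X_0=0$. Given $\cF_n:=\sigma(X_k,k\le n)$, the step $X_{n+1}-X_n$ has the law $q_{X_n}$ if $X_n$ has not been visited before, and otherwise the law $q$ of a step of the \srw. We set
$$
m(x):=\sum_e e\,q_x(e),\qquad L_n(x):=\sum_{k<n}\bI_{\{X_k=x\}},\qquad A_n:=\{x:L_n(x)>0\},
$$
and call the sample path recurrent if it visits every site infinitely often.

\begin{assumption}\label{ass}
We have $d\ge2$, $\alpha\in[0,1)$ and $m(x)=-b(x)+o(|x|^{-\alpha})$ as $|x|\to\infty$. The field $b:\R^d\setminus\{0\}\to\R^d$ is bounded on the unit sphere, continuous at almost every point, and satisfies $b(\lambda x)=\lambda^{-\alpha}b(x)$ for $\lambda>0$. Further, for some $\kappa>0$ and finite $C_0$,
\begin{align}
b(x)\cdot x&\ge\kappa|x|^{1-\alpha}, && x\ne0,\label{inward}\\
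(b(x)-b(y))\cdot(x-y)&\ge-C_0|x-y|^2, && |x|,|y|\ge1.\label{osl}
\end{align}
\end{assumption}

The one-sided condition \eqref{osl} holds whenever $b$ is Lipschitz on the unit sphere. It also holds for subgradients of norms, and for sums of the two types. No ellipticity is required of $q_x$. The equilibria we have in mind are the following.

\begin{defn}
A \emph{steady state} is a pair $(u,\chi)$ of compactly supported functions on $\R^d$, with $u\ge0$ continuous, $\chi$ measurable, $0\le\chi\le1$ and $\chi=1$ a.e.\ on $\{u>0\}$, such that in the sense of distributions
\begin{equation}\label{steady}
\Delta u+\dv(\chi b)=0 .
\end{equation}
Functions $\chi$ that agree a.e.\ are identified.
\end{defn}

\begin{thm}\label{shape}
Under Assumption \ref{ass} there is exactly one steady state $(u,\chi)$ with $2d\int u=1$. It has $u(0)>0$, and the support $\bK$ of the measure $\chi\,dx$ is star-shaped about the origin. With $f(n):=n^{1/(d+1-\alpha)}$, the following hold a.s.
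\newline
(a). $f(n)^{-1}A_n\to\bK$ in the Hausdorff distance, and $f(n)^{-d}\sum_{x\in A_n}\delta_{x/f(n)}\to\chi\,dx$ weakly.
\newline
(b). $\sup_{x\in\Z^d}|f(n)^{\alpha-1}L_n(x)-2d\,u(x/f(n))|\to0$. In particular, the walk is recurrent.
\end{thm}

\begin{remark}
By part (b), $L_n(0)$ is asymptotic to a constant multiple of $\int_1^nf(t)^{-d}dt$, as the picture of \cite{DHS} suggests. If $b=\nabla\Psi$ a.e., with $\Psi$ homogeneous of degree $1-\alpha$, then $u=(c-\Psi)^+$ and $\chi=\bI_{\{\Psi<c\}}$ for a suitable $c$. For $\alpha=0$ these are the limits found in \cite{BNPS}. That paper also bounds the fluctuations, which we do not attempt.
\end{remark}

In general $\bK$ is not explicit. Our next result shows that the range fills it when the drift points exactly at the origin, but that the density $\chi$ cannot be dispensed with for other inward drifts.

\begin{ppn}\label{geom}
Consider the setting of Theorem \ref{shape}.
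\newline
(a). Suppose $b(x)=\varrho(x)x$, with $\varrho$ positive and Lipschitz on the unit sphere. Then $\chi=\bI_\bK$ and a.s., for any $\ep\in(0,1)$ and all large $n$,
\begin{equation}\label{solid}
(1-\ep)f(n)\bK\cap\Z^d\subseteq A_n\subseteq(1+\ep)f(n)\bK .
\end{equation}
Further, $\int_\bK H\varrho=H(0)\int_\bK\varrho$ for every harmonic polynomial $H$, and $\bK$ is a ball centered at the origin iff $\varrho$ is constant on the unit sphere.
\newline
(b). Suppose $d=2$ and, in polar coordinates, $b$ is a positive multiple of $\ep\,\vec e_r+(2+\cos\theta)\,\vec e_\theta$. For small enough $\ep>0$ there is a disc $\bB\subseteq\bK$ such that a.s.\ the fraction of the sites of $f(n)\bB$ that are not in $A_n$ has a positive limit.
\end{ppn}

In the first rule of \cite[Figure 2]{DGHS}, the walker at a new site $x\neq0$ picks coordinate $i$ with probability $|x_i|/\|x\|_1$ and moves it one unit towards zero. This is the rule left out of the earlier results. Its drift is $-x/\|x\|_1$, and by uniqueness its $\bK$ is symmetric about the origin. We thus have

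\begin{cor}
Suppose that at each new site $x\ne0$ the walk follows this rule with probability $p\in(0,1]$, and otherwise makes a step of the \srw. Then, for any $d\ge2$, \eqref{solid} holds with $f(n)=n^{1/(d+1)}$ and a non-random $\bK$ which is not a Euclidean ball.
\end{cor}

At $\alpha=1$ the formula for $f$ gives $f(t)^d=t$, which is borderline for the integral test of \cite{DHS}. Here recurrence does become sensitive to the strength of the excitation. Let $\gamma_d$ denote the probability that the \srw\ on $\Z^d$ never returns to its starting point.

\begin{thm}\label{sharp}
Suppose $d\ge3$, $\|q_x-q\|_{\rm TV}=O(|x|^{-1})$ and $m(x)=-\beta x/|x|^2+O(|x|^{-1-\eta})$, for some $\beta\ge0$ and $\eta\in(0,1]$. Set
$$
\beta_c:=\frac{d-2}{2d\,\gamma_d}\,.
$$
(a). If $\beta\ge\beta_c$, the walk is a.s.\ recurrent.
\newline
(b). If $\beta<\beta_c$, then $|X_n|\to\infty$ a.s.
\end{thm}

\begin{remark}
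Take $d\ge3$, $\beta>0$ and $q_x(e)=\frac1{2d}-\frac\beta2|x|^{-1-\alpha}\,e\cdot x$ for $|e|=1$ and $|x|$ large (with $\beta\le1/d$ if $\alpha=0$). Theorems \ref{shape} and \ref{sharp} classify this family completely: the walk is recurrent iff $\alpha<1$, or $\alpha=1$ and $\beta\ge\beta_c$. For a drift acting at every visit, Lamperti's threshold \cite{La} is $(d-2)/(2d)$. The factor $\gamma_d$ is the frequency of first visits along a transient path.
\end{remark}

The uniqueness in Theorem \ref{shape} comes from the following principle, according to which the local time at the origin orders the steady states.

\begin{thm}\label{comp}
Under Assumption \ref{ass}, if two steady states have $u_1(0)\le u_2(0)$, then $u_1\le u_2$ and $\chi_1\le\chi_2$ a.e.
\end{thm}

\begin{remark}
Equation \eqref{steady} is the stationary form of the congested crowd model of \cite{MRS}. For the time-dependent problem in a bounded domain, uniqueness is proved in \cite{DM} for monotone drifts, and an $L^1$ comparison principle in \cite{Ig} for Sobolev drifts. Our proof of Theorem \ref{comp} combines Kato's inequality for measures \cite{BP} with the duality method for one-sided Lipschitz fields \cite{BJM}. On the probabilistic side, we take from \cite{BNPS,Ng,Si} the representation of local times by Green function martingales. For the $\ell^1$ norm, the passage to a weak equation and an iteration over levels already appear in \cite{Ng}.
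\end{remark}

Theorem \ref{comp} is proved in Section \ref{sec2} and applied in Section \ref{sec3} to obtain Theorem \ref{shape}. Section \ref{sec4} is devoted to Theorem \ref{sharp}, and Section \ref{sec5} to Proposition \ref{geom}. Throughout, $\br{x}:=1+|x|$, $\bB(x,r)$ is the open Euclidean ball, and $c,C$ are positive non-random constants that may change from line to line.

\section{Proof of Theorem \ref{comp}}\label{sec2}

Suppose $w$ is continuous, $\zeta$ is bounded, both have compact support, and $\Delta w+\dv(\zeta b)=0$. As $\alpha<1$, we have $\zeta b\in L^p$ for some $p>d$. In particular $\zeta b\in L^2$, so taking Fourier transforms gives $w\in H^1(\R^d)$. Convolution with the Newtonian kernel represents $w$ as the convolution of $\zeta b$ with the gradient of that kernel. The latter convolution is continuous since $p>d$, hence for some $c_d>0$,
\begin{equation}\label{origin}
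w(0)=c_d\int\zeta(x)\,\frac{b(x)\cdot x}{|x|^d}\,dx .
\end{equation}
By \eqref{inward}, every steady state other than $(0,0)$ thus has $u(0)>0$. We shall show that the positive part of the difference of two steady states again solves \eqref{steady}, and then apply \eqref{origin} to it. This takes three lemmas, in which $H_\ep(s):=(s^+/\ep)\wedge1$.

\begin{lem}\label{measure}
For any steady state, $\Delta u$ is a locally finite signed measure on $\R^d\setminus\{0\}$.
\end{lem}

\begin{proof}
By scaling, \eqref{osl} holds on $\{|x|\ge r\}$ with the constant $C_r:=C_0r^{-1-\alpha}$. Upon mollifying, we see that $\dv b\ge-dC_r$ on $\{|x|>r\}$, so $\dv b$ is a locally finite measure off the origin. For $0\le\varphi\in C_c^\infty(\R^d\setminus\{0\})$, test \eqref{steady} against the continuous $H^1$ function $\xi:=\varphi H_\ep(u)$. Since $\nabla\xi=0$ a.e.\ on $\{u=0\}$, we have $\chi\nabla\xi=\nabla\xi$, and therefore
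$$
\int H_\ep(u)\nabla u\cdot\nabla\varphi\le\int\nabla u\cdot\nabla\xi=-\int b\cdot\nabla\xi\le\int\varphi\,d(\dv b)^+ .
$$
Letting $\ep\downarrow0$ shows that the distribution $\Delta u+(\dv b)^+$ is non-negative, hence a measure.
\end{proof}

\begin{lem}\label{kato}
Suppose $w\in H^1(\R^d)$ is continuous with compact support and $\nu:=\Delta w$ is a finite signed measure. Then $\Delta w^+$ is a signed measure, and $\Delta w^+\ge\nu^+$ on the set $\{w=0\}$.
\end{lem}

\begin{proof}
For $0\le\varphi\in C_c^\infty(\R^d)$ we have $\int\varphi H_\ep(w)\,d\nu\le-\int H_\ep(w)\nabla w\cdot\nabla\varphi$. As $\ep\downarrow0$ this gives $\Delta w^+\ge\bI_{\{w>0\}}\nu$. The same inequality for $-w$, added to $\Delta w=\nu$, gives $\Delta w^+\ge\bI_{\{w\ge0\}}\nu$. So on $\{w=0\}$ the measure $\Delta w^+$ dominates both $0$ and $\nu$.
\end{proof}

\begin{lem}\label{transport}
Suppose $\zeta$ is bounded, with compact support in $\R^d\setminus\{0\}$, and $\nu:=-\dv(\zeta b)$ is a finite signed measure. Then $\dv(\zeta^+b)\ge-\nu^+$.
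\end{lem}

\begin{proof}
Let $v:=-b$, let $v_\ep$ be its mollification at scale $\ep$, and let $\Phi_s^\ep$ be the flow of $v_\ep$. Take $t$ small and $\ep\le t$. Up to time $t$, trajectories that start near the support of $\zeta$ stay a fixed distance away from the origin. There $|v_\ep|\le C$ and, by \eqref{osl}, the symmetric part of $Dv_\ep$ is at most $C$ times the identity. Hence $\|D\Phi^\ep_s\|\le e^{Cs}$ on the support of $\zeta$ for $s\le t$, uniformly in $\ep$.

Fix $0\le g\le\varphi$ in $C_c^\infty(\R^d)$ and set $g_s:=g\circ\Phi_s^\ep$. Since $\partial_sg_s=v_\ep\cdot\nabla g_s$,
$$
\frac{d}{ds}\int\zeta g_s=-\int g_s\,d\nu+\int\zeta\,(v_\ep-v)\cdot\nabla g_s .
$$
The last term tends to zero as $\ep\downarrow0$, uniformly in $s\le t$. Integrating in $s$, we get
$$
\int\zeta g\le\int\zeta^+\,\varphi\circ\Phi^\ep_t+\int_0^t\!\!\int\varphi\circ\Phi_s^\ep\,d\nu^+ds+o_\ep(1).
$$
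Let $\omega(x,r)$ be the oscillation of $v$ on $\bB(x,r)$. On the support of $\zeta$, which contains that of $\nu$, we have $\varphi\circ\Phi^\ep_s\le\varphi+Ct$ and
$$
\varphi(\Phi_t^\ep(x))\le\varphi(x)+t\,v(x)\cdot\nabla\varphi(x)+Ct\big(t+\omega(x,Ct)\big).
$$
We insert these bounds, let $\ep\downarrow0$ and take the supremum over $g$. As $\sup_g\int\zeta g=\int\zeta^+\varphi$, dividing by $t$ leaves
$$
0\le\int\zeta^+v\cdot\nabla\varphi+\int\varphi\,d\nu^++Ct+C\int\zeta^+(x)\,\omega(x,Ct)\,dx .
$$
Since $v$ is a.e.\ continuous, the last two terms vanish as $t\downarrow0$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
We may assume $u_1(0)>0$, for otherwise $(u_1,\chi_1)=(0,0)$. Set $w:=u_1-u_2$ and $\zeta:=\chi_1-\chi_2$. Near the origin both $u_i$ are positive, so there $\zeta=0$ and $w$ is harmonic. By Lemma \ref{measure}, $\nu:=\Delta w=-\dv(\zeta b)$ is thus a finite signed measure. By Lemmas \ref{kato} and \ref{transport},
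$$
\sigma:=\Delta w^++\dv(\zeta^+b)
$$
is a signed measure which is non-negative on $\{w=0\}$. On the open set $\{w>0\}$ we have $\chi_1=1$, hence $(w^+,\zeta^+)=(w,\zeta)$ and $\sigma=0$. On the open set $\{w<0\}$ we have $\chi_2=1$, hence $(w^+,\zeta^+)=(0,0)$ and again $\sigma=0$. Thus $\sigma\ge0$. Being the divergence of a compactly supported field, $\sigma$ has total mass zero, so $\sigma=0$.

Now \eqref{origin} applies to $(w^+,\zeta^+)$. As $w^+(0)=0$, it follows from \eqref{inward} that $\zeta^+=0$ a.e. Then $w^+$ is harmonic with compact support, so $w^+=0$ as well.
\end{proof}

If $(u,\chi)$ is a steady state, then so is
$$
u_\lambda(x):=\lambda^{1-\alpha}u(x/\lambda),\qquad\chi_\lambda(x):=\chi(x/\lambda),
$$
for any $\lambda>0$. Matching the values at the origin, we deduce from Theorem \ref{comp} that all non-zero steady states are dilates of each other. Since $\int u_\lambda=\lambda^{d+1-\alpha}\int u$, at most one of them has $2d\int u=1$. Moreover,
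\begin{equation}\label{mono}
u_\lambda\ge u\quad\text{and}\quad\chi_\lambda\ge\chi\qquad\text{for all }\lambda\ge1,
\end{equation}
so both $\{u>0\}$ and the support of $\chi\,dx$ are star-shaped.

We also need to know that the drift does not point out of this support. Call a compact neighborhood $F$ of the origin \emph{confining} if, for some finite $C_F$,
\begin{equation}\label{confine}
b(x)\cdot(x-y)\ge-C_F|x-y|^2
\end{equation}
whenever $x\notin F$ and $y$ is a point of $F$ nearest to $x$. By \eqref{inward}, the closed unit ball is confining.

\begin{lem}\label{Kconf}
For a non-zero steady state, the support $\bK$ of $\chi\,dx$ is confining.
\end{lem}

\begin{proof}
The set $\bK$ contains $\{u>0\}$, hence some $\bB(0,2r)$. Take $x,y$ as in \eqref{confine}, and set $D:=|x-y|$ and $e:=(x-y)/D$. Then $e\cdot(z-y)\le|z-y|^2/(2D)$ for all $z\in\bK$.

Suppose that $b\cdot e\le-c<0$ in a neighborhood of $y$, and consider
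$$
g(z):=\ep+e\cdot(z-y)-|z-y|^2/D,\qquad\varphi:=(g^+)^3\in C^2_c(\R^d).
$$
On $\bK\cap\{g>0\}$ we have $g\le\ep$ and $|z-y|^2<2D\ep$. For small $\ep$ it follows that on this set $b\cdot\nabla g<0$ and $\Delta\varphi=3g(2|\nabla g|^2+g\Delta g)\ge0$. As $g(y)>0$ and $y\in\bK$, we arrive at the contradiction
$$
0\le\int u\,\Delta\varphi=\int\chi\,b\cdot\nabla\varphi<0 .
$$
Hence there are $z_j\to y$ with $\liminf_jb(z_j)\cdot e\ge0$. Letting $j\to\infty$ in the inequality $b(x)\cdot(x-z_j)\ge b(z_j)\cdot(x-z_j)-C_r|x-z_j|^2$ yields \eqref{confine}.
\end{proof}

\section{Proof of Theorem \ref{shape}}\label{sec3}

Write $Pg(x):=\sum_eq(e)g(x+e)$ and $Qg(x):=\sum_eq_x(e)g(x+e)$. Each site of $A_n$ has been left for the first time exactly once. So for any $g:\Z^d\to\R$,
\begin{equation}\label{dynkin}
g(X_n)-g(X_0)=M_n+\sum_{k<n}(P-I)g(X_k)+\sum_{x\in A_n}(Q-P)g(x),
\end{equation}
where $M$ is a martingale with $M_0=0$. Let $S_n$ be the sum of the conditional variances of its first $n$ increments. If these increments are bounded by $1/\lambda$, then $\exp(\pm\lambda M_n-\lambda^2S_n)$ are supermartingales, because $e^s\le1+s+s^2$ for $|s|\le1$. Hence, with probability at least $1-2e^{-t}$,
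\begin{equation}\label{expo}
|M_n|\le\lambda S_n+t/\lambda\qquad\text{for all }n.
\end{equation}

To each integer spatial scale $R\ge2$ we attach
$$
N:=R^{d+1-\alpha},\qquad\Lambda:=N/R^2=R^{d-1-\alpha}.
$$
Thus $\Lambda\to\infty$ is the ratio between the time of growth and the time of diffusion. For each $R$ we use \eqref{expo} with $t=(d+2)^2\log R$, for $O(N^d)$ martingales specified in advance. By Borel--Cantelli, a.s.\ all these bounds hold once $R$ is large.

Let $G$ be the Green function of the \srw\ for $d\ge3$, and minus its potential kernel for $d=2$. Then $(P-I)G=-\bI_{\{0\}}$. By the asymptotic expansions in \cite[Theorems 4.3.1 and 4.4.4]{LL}, we have $|G(z)|\le C\log(2+|z|)$ and, for $|e|\le\ell$,
\begin{equation}\label{green}
G(z+e)-G(z)=e\cdot\Gamma(z)+O(\br{z}^{-d}),\qquad\Gamma(z):=-c'_d\,z\br{z}^{-d},
\end{equation}
where $c_d'>0$. Our first lemma provides compactness of the local times.

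\begin{lem}\label{holder}
Let $\mu:=(1-\alpha)/3$. Almost surely, for all large $R$, all $n\le N$ and all $y,y'\in\Z^d$,
$$
L_n(y)\le CR^{1-\alpha},\qquad|L_n(y)-L_n(y')|\le CR^{1-\alpha}\big(|y-y'|/R\big)^\mu .
$$
\end{lem}

\begin{proof}
The function $g(x):=(R^2+|x|^2)^{1/2}$ is $1$-Lipschitz and minimal at the origin. It satisfies $(P-I)g\le C/R$ and $(Q-P)g(x)\le m(x)\cdot x/g(x)+C/R$. Off a finite set, $m(x)\cdot x\le-\kappa|x|^{1-\alpha}/2$. So \eqref{dynkin}, and \eqref{expo} with $\lambda=1/R$, give
$$
\sum_{x\in A_n,\,|x|\ge R}|x|^{-\alpha}\le CN/R+CR\log R\le CR^{d-\alpha}.
$$
The sum of $\br{x}^{-\alpha}$ over any lattice ball of radius $r\ge1$ is at most $Cr^{d-\alpha}$. Consequently,
\begin{equation}\label{mass}
\sum_{x\in A_n,\,|x-y|\le r}|m(x)|\le C(r\wedge R)^{d-\alpha},\qquad y\in\Z^d,\ r\ge1 .
\end{equation}

Set $V(y):=\sum_{x\in A_n}m(x)\cdot\Gamma(x-y)$. Summing \eqref{mass} over dyadic $r\ge1$, we get
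$$
|V(y)|\le C\sum_rr^{1-d}(r\wedge R)^{d-\alpha}\le CR^{1-\alpha}.
$$
Let $s:=|y-y'|\in[1,R]$. If $|x-y|>2s$ then $|\Gamma(x-y)-\Gamma(x-y')|\le Cs\br{x-y}^{-d}$, while any other $x$ is within $3s$ of both $y$ and $y'$. Hence, again with dyadic $r$,
\begin{equation}\label{Vmod}
|V(y)-V(y')|\le Cs^{1-\alpha}+Cs\sum_{r\ge s}r^{-d}(r\wedge R)^{d-\alpha}\le Cs^{1-\alpha}\log(2R/s).
\end{equation}

For $y$ in the box $\{\|y\|_\infty\le\lceil\ell N\rceil+1\}$, apply \eqref{dynkin} to $G(\cdot-y)$. By \eqref{green},
$$
L_n(y)=V(y)+M_n^y+O(\log R).
$$
The martingale $M^y$ has bounded increments and, with $L^*:=\max_xL_n(x)$,
$$
S_n\le C\sum_xL_n(x)\br{x-y}^{2-2d}\le CL^*\log R .
$$
Taking $\lambda=R^{-(1-\alpha)/2}$ in \eqref{expo} gives $|M_n^y|\le C(\lambda L^*+1/\lambda)\log R$. As $\lambda\log R\to0$, we first deduce that $L^*\le CR^{1-\alpha}$, and then that $|L_n(y)-V(y)|\le R^{1-\alpha-\mu}$ for large $R$. Together with \eqref{Vmod}, this proves the lemma within the box (for $s>R$ the second bound follows from the first). It extends to $\Z^d$ by projecting onto the box, since $L_n$ vanishes on its boundary and outside it.
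\end{proof}

Next we rule out thin protrusions of the range, by an iteration in the manner of De Giorgi.

\begin{lem}\label{barrier}
For any confining $F$ and $\delta\in(0,1]$ there is $\theta>0$ such that a.s., for all large $R$ and all $n\le N$,
$$
\#\{k<n:X_k\notin RF\}\le\theta N\quad\Longrightarrow\quad\max_{k\le n}\dist(X_k/R,F)\le\delta .
$$
\end{lem}

\begin{proof}
Constants here may depend on $F$ and $\delta$, but not on $\theta$. Set $\psi(x):=\dist(x,F)e^{B|x|}$ and $\Sigma:=\{\delta/4\le\psi\le\delta\}$. Given $x\in\Sigma$, choose a nearest point $y\in F$ and put $\psi_x(z):=|z-y|e^{B|z|}$. Then $\psi_x\ge\psi$, with equality at $x$. By \eqref{inward} and \eqref{confine}, we can fix $B$ so large that
\begin{equation}\label{lyap}
b(x)\cdot\nabla\psi_x(x)\ge(B\kappa|x|^{-\alpha}-C_F)\,\psi(x)\ge\delta/4,\qquad x\in\Sigma .
\end{equation}
As $\Sigma$ is compact and disjoint from $F$, the functions $\psi_x$ are uniformly bounded in $C^2$ on balls of a fixed radius about $x$.

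Let $\sigma:=\inf\{k:\psi(X_k/R)>\delta\}$. Replacing $n$ by $n\wedge\sigma$, we may assume $n\le\sigma$, and it then suffices to show that $\psi(X_n/R)\le\delta$. Define
$$
a(r):=R^{-d}\,\#\{x\in A_n:\psi(x/R)>r\},\qquad\tau(r):=N^{-1}\#\{k<n:\psi(X_k/R)>r\}.
$$

We first bound $a$ in terms of $\tau$. For $r\in[\delta/4,\delta/2]$ and $h\in[R^{-1/2},1]$, let $g(x):=((\psi(x/R)-r-h)^+)^2$. If $\psi(x/R)\le r$ and $R$ is large, $g$ vanishes within distance $\ell$ of $x$. If $r<\psi(x/R)\le\delta$ and $|e|\le\ell$, then $|g(x+e)-g(x)|\le C/R$ and
$$
g(x+e)-g(x)\le2R^{-1}g(x)^{1/2}\,e\cdot\nabla\psi_{x/R}(x/R)+CR^{-2}.
$$
At these sites $m(x)=-R^{-\alpha}(b(x/R)+o(1))$, uniformly. By \eqref{lyap}, the mean increment of $g$ is thus at most $CR^{-2}-cR^{-1-\alpha}g(x)^{1/2}$ at the first departure from $x$, and at most $CR^{-2}$ at later ones. Further, $S_n\le C\Lambda\tau(r)$. Applying \eqref{expo} to the martingale stopped at $\sigma$, we obtain for $\lambda\in\{1,\log^2R\}$ that
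\begin{equation}\label{atau}
g(X_n)+c\,h\Lambda\,a(r+2h)\le C\lambda\Lambda\tau(r)+C\lambda^{-1}\log R .
\end{equation}
We shall use this for only $O(\log R)$ non-random pairs $(r,h)$.

We next bound $\tau$ in terms of $a$, for any $r>0$ and $h\in(0,1]$. Let $x\in A_n$ have $\psi(x/R)>r+h$, and set $U:=R^{\alpha-1}L_n(x)\le C$. By Lemma \ref{holder}, every site $x'$ within distance $cRhU^{1/\mu}$ of $x$ is in $A_n$, and it has $\psi(x'/R)>r$. Hence $a(r)\ge c(hU^{1/\mu})^d$. Solving for $U$ and summing over $x$ yields, with $\iota:=\mu/d$,
\begin{equation}\label{taua}
\tau(r+h)\le Ch^{-1}a(r)^{1+\iota}.
\end{equation}

Now set $s_j:=\theta2^{-j}$, $h_j:=s_j^{\iota/6}$, $r_0:=\delta/4$ and $r_{j+1}:=r_j+3h_j$, with $\theta$ so small that all $r_j\le\delta/2$. By hypothesis $\tau(r_0)\le s_0$. Let $s_*:=\Lambda^{-1}\log R$, and suppose that $s_j\ge s_*$ and $\tau(r_j)\le s_j$. Then $h_j\ge R^{-1/2}$, and \eqref{atau} with $\lambda=1$ gives $a(r_j+2h_j)\le Cs_j/h_j$. By \eqref{taua},
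$$
\tau(r_{j+1})\le Ch_j^{-3}s_j^{1+\iota}=Cs_j^{1+\iota/2}\le s_{j+1},
$$
provided $\theta$ is small enough. Continuing up to the last $j$ with $s_j\ge s_*$, we find that $\tau(\delta/2)\le Cs_*^{1+\iota/2}$. Finally, \eqref{atau} with $r=\delta/2$, $h=\delta/4$ and $\lambda=\log^2R$ gives
$$
\big((\psi(X_n/R)-3\delta/4)^+\big)^2\le Cs_*^{\iota/2}\log^3R+C/\log R .
$$
The right side tends to zero, so $\psi(X_n/R)\le\delta$ for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
We bound the radius of the range in \textsc{Step I}, identify the limit of the local times in \textsc{Step II}, and deduce Hausdorff convergence in \textsc{Step III}. Take $R:=\lceil f(n)\rceil$, so that $n\le N$ and $n/N\to1$.

\smallskip\noindent
{\bf Step I.} Let $\theta$ be given by Lemma \ref{barrier} for the closed unit ball and $\delta=1$. At the scale $R':=\lceil f(n/(\theta\wedge1))\rceil$ the hypothesis of that lemma holds trivially at time $n$. Hence a.s., for all large $n$,
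\begin{equation}\label{radius}
\max_{k\le n}|X_k|\le2R'\le CR .
\end{equation}

\smallskip\noindent
{\bf Step II.} For $x\in\R^d$ set $U_n(x):=R^{\alpha-1}L_n(\lfloor Rx\rfloor)/(2d)$ and $I_n:=\bI_{\{U_n>0\}}$. By \eqref{radius} these functions have uniformly bounded supports. By Lemma \ref{holder} and the Arzel\`a--Ascoli argument, a.s.\ any subsequence has a further one along which $U_n$ converges uniformly to a continuous $u\ge0$, while $I_n$ converges weak-$*$ in $L^\infty$ to some $0\le\chi\le1$. Clearly $\chi=1$ a.e.\ on $\{u>0\}$, and $2d\int u=\lim n/N=1$.

Let $\varphi$ belong to a countable family in $C_c^\infty(\R^d)$ which is dense for $C^2$ convergence on compact sets. For $g(x):=\varphi(x/R)$,
$$
(P-I)g(x)=\frac{\Delta\varphi(x/R)}{2dR^2}+O(R^{-3}),\qquad(Q-P)g(x)=\frac{m(x)\cdot\nabla\varphi(x/R)}{R}+O(R^{-2}).
$$
Here $S_n\le C\Lambda$, so \eqref{expo} with $\lambda=\Lambda^{-1/2}$ shows that $M_n=o(\Lambda)$. Also $|A_n|R^{-2}=o(\Lambda)$, by \eqref{radius}. Dividing \eqref{dynkin} by $\Lambda$ therefore gives
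$$
\int U_n\,\Delta\varphi+\int I_n(x)\,R^\alpha m(\lfloor Rx\rfloor)\cdot\nabla\varphi(x)\,dx\longrightarrow0 .
$$
The functions $R^\alpha m(\lfloor Rx\rfloor)$ are bounded by $C|x|^{-\alpha}$ and converge to $-b(x)$ at every continuity point of $b$, hence locally in $L^1$. So $(u,\chi)$ is a steady state.

This proves existence. The uniqueness, the positivity of $u(0)$ and the star shape of $\bK$ were shown in Section \ref{sec2}. By uniqueness the whole sequence $(U_n,I_n)$ converges a.s.\ to the non-random pair $(u,\chi)$. As $R/f(n)\to1$, we get part (b) and the weak convergence in part (a).

\smallskip\noindent
{\bf Step III.} Fix $\delta\in(0,1]$. Every ball centered in $\bK$ has positive $\chi\,dx$-measure. By compactness and weak convergence, $\bK$ is thus eventually within distance $\delta$ of $R^{-1}A_n$. Conversely, $u$ vanishes off $\bK$, so by \eqref{radius},
$$
N^{-1}\#\{k<n:X_k\notin R\bK\}\le C\sup|U_n-u|\longrightarrow0 .
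$$
By Lemmas \ref{Kconf} and \ref{barrier}, a.s.\ $R^{-1}A_n$ is eventually within distance $\delta$ of $\bK$. Letting $\delta\downarrow0$ along a sequence completes the proof.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec4}

If a site is visited infinitely often then a.s.\ so are its neighbors, because all departures but the first are steps of the \srw. Thus a.s.\ the path is either recurrent or in the event $\cT:=\{|X_n|\to\infty\}$. We use \eqref{dynkin} and \eqref{green}, which do not require Assumption \ref{ass}, with test functions $g(x)=F(|x|\vee3)$, where $F(r)$ is $\pm r^{-s}$ or $\log\log r$. For these, Taylor's formula gives, as $r=|x|\to\infty$,
\begin{equation}\label{taylor}
\begin{aligned}
(P-I)g(x)&=\frac{F'(r)}{r}\Big[\frac{d-1+rF''(r)/F'(r)}{2d}+O(r^{-1})\Big],\\
(P-Q)g(x)&=\frac{F'(r)}{r}\big[\beta+O(r^{-\eta})\big].
\end{aligned}
\end{equation}
The next lemma says that as long as the range is sparse, the excitation acts with frequency at least about $\gamma_d$. As in the classical law of large numbers for the range \cite{DE}, this frequency arises as an escape probability.

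\begin{lem}\label{fresh}
Fix $p\in[2,d]$, $\ep\in(0,1]$ and integers $n_0,r_0\ge1$, and let
$$
T:=\inf\Big\{k\ge n_0:\ |X_k|\le r_0\ \text{ or }\sum_{x\in A_{k+1}\setminus A_{n_0}}\br{x}^{-p}>\ep\Big\}.
$$
Suppose $w:=(P-Q)g\ge0$ on $\{|x|>r_0\}$. Then, for all $n\ge n_0$,
\begin{equation}\label{avg}
\E g(X_{T\wedge n})\le C'+\E\sum_{k=n_0}^{(T\wedge n)-1}\big[(P-I)g-(\gamma_d-\xi)w\big](X_k),
\end{equation}
where $\xi(y):=C_1(\ep\br{y}^{p-d})^{1/d}$. Here $C'$ does not depend on $n$, and $C_1$ depends only on $d$, $\ell$ and $\{q_x\}$.
\end{lem}

\begin{proof}
Set $T':=T\wedge n$ and $D:=A_{T'}\setminus A_{n_0}$, so that $\sum_{x\in D}\br{x}^{-p}\le\ep$. We claim that for any $y\in\Z^d$, with $r:=\br{y}$,
\begin{equation}\label{sparse}
\sum_{x\in D}\br{x}^{-1}\br{x-y}^{1-d}\le C(\ep r^{p-d})^{1/d}.
\end{equation}
Indeed, at most $C\ep r^p$ points of $D$ have $|x-y|\le r/2$. The sum of $\br{x-y}^{1-d}$ over any $j$ lattice points is at most $Cj^{1/d}$, so these points contribute at most $Cr^{-1}(\ep r^p)^{1/d}$. Any other point has $\br{x-y}\ge c(r\vee\br{x})$, and so contributes at most $Cr^{p-d}\br{x}^{-p}$. As $\ep r^{p-d}\le1$, this proves \eqref{sparse}.

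Fix $k\ge n_0$ and work on the event $\{k<T',X_k=y\}\in\cF_k$. The function $G_y:=\gamma_dG(\cdot-y)$ is positive, with $G_y(y)=1$ and $(P-I)G_y=-\gamma_d\bI_{\{y\}}$. Moreover $|(Q-P)G_y(x)|\le C\br{x}^{-1}\br{x-y}^{1-d}$. Let $\sigma$ be the minimum of $T'$ and the first return to $y$ after time $k$. By \eqref{dynkin} and \eqref{sparse},
$$
\E[G_y(X_\sigma)\,|\,\cF_k]\le1-\gamma_d+\xi(y).
$$
So, given $\cF_k$, with probability at least $\gamma_d-\xi(y)$ the visit at time $k$ is the last one to $y$ before $T'$. Each site visited during $[n_0,T')$ has exactly one such last visit and belongs to $D\cup A_{n_0}$. Therefore
$$
\E\sum_{k=n_0}^{T'-1}(\gamma_d-\xi(X_k))w(X_k)\le\E\sum_{x\in D}w(x)+\E\sum_{x\in A_{n_0}}|w(x)| .
$$
Inserting this in \eqref{dynkin}, between the times $n_0$ and $T'$, gives \eqref{avg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $\beta\ge\beta_c$, \textsc{Step I} shows that a transient path has a sparse range, \textsc{Step II} improves the sparseness to a power, and \textsc{Step III} shows that this is impossible. Part (b) is proved in \textsc{Step IV}. Let $\cT_p$ be the intersection of $\cT$ with the event $\{\sum_{x\in A_\infty}\br{x}^{-p}<\infty\}$. On $\cT_p$, whatever $\ep$ and $r_0$ are, the time $T$ of Lemma \ref{fresh} is infinite for some $n_0$.

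\smallskip\noindent
{\bf Step I.} By \eqref{green} and our hypotheses, off a finite set
$$
(Q-P)G(x)=m(x)\cdot\Gamma(x)+O(\br{x}^{-d-1})\ge c\br{x}^{-d}.
$$
Apply \eqref{dynkin} to the bounded function $G$ at the time $n\wedge\sigma_j$, where $\sigma_j:=\inf\{k:L_k(0)=j\}$. Letting $n\to\infty$ gives $\E\sum_{x\in A_{\sigma_j}}\br{x}^{-d}\le C(j+1)$. On $\cT$ some $\sigma_j$ is infinite, so $\cT=\cT_d$ a.s.

\smallskip\noindent
{\bf Step II.} Use Lemma \ref{fresh} with $p=d$ and $F(r)=-r^{-1/2}$. Since $\beta\gamma_d\ge(d-2)/(2d)$, by \eqref{taylor} the summand in \eqref{avg} is at most
$$
\tfrac12r^{-5/2}\Big[-\frac1{4d}+C\ep^{1/d}+Cr^{-\eta}\Big],\qquad r=|X_k| .
$$
For small $\ep$ and large $r_0$ this is at most $-cr^{-5/2}$. As $g$ is bounded, $\sum_{n_0\le k<T}|X_k|^{-5/2}$ has finite mean for each $n_0$. Hence $\cT_d=\cT_{5/2}$ a.s.

\smallskip\noindent
{\bf Step III.} Use Lemma \ref{fresh} again, now with $p=5/2$, $\ep=1$ and $F(r)=\log\log r$. As $d\ge3$, the summand in \eqref{avg} is at most
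$$
\frac1{r^2\log r}\Big[-\frac1{2d\log r}+Cr^{-1/(2d)}+Cr^{-\eta}\Big],
$$
which is negative once $r_0$ is large. Thus $\sup_n\E g(X_{T\wedge n})<\infty$. Here $g$ is positive and tends to infinity, so by Fatou's lemma $\P(\cT\cap\{T=\infty\})=0$ for each $n_0$. Hence $\P(\cT)=\P(\cT_{5/2})=0$, proving part (a).

\smallskip\noindent
{\bf Step IV.} For $\beta<\beta_c$ choose $s>0$, $\beta'>\beta$ and $\gamma'>\gamma_d$ with $\beta'\gamma'<(d-2-s)/(2d)$. Take $F(r)=r^{-s}$ and $w(x):=\beta's|x|^{-s-2}$. By \eqref{taylor}, for large $r_0$,
$$
(Q-P)g\le w\quad\text{and}\quad(P-I)g\le-\gamma'w\qquad\text{on }\{|x|>r_0\}.
$$
Fix $j$ such that the \srw\ avoids its starting point at times $1,\dots,j$ with probability less than $\gamma'$. Let $E_k$ be the event that $X_i\ne X_k$ for $k<i\le k+j$. Since $\|q_x-q\|_{\rm TV}\to0$, upon increasing $r_0$ we have $\P(E_k|\cF_k)\le\gamma'$ whenever $|X_k|>r_0$.

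Now let $T:=\inf\{k\ge n_0:|X_k|\le r_0\}$ and $T':=T\wedge n$, for $n\ge n_0$. If $k$ is the last visit to a site during $[n_0,T')$, then either $E_k$ occurs or $k\ge T'-j$. In the latter case $|X_k-X_{T'}|\le j\ell$. So, increasing $r_0$ once more,
$$
\sum_{x\in A_{T'}\setminus A_{n_0}}w(x)\le\sum_{k=n_0}^{T'-1}w(X_k)\bI_{E_k}+\tfrac12g(X_{T'}).
$$
By \eqref{dynkin} it follows that $\E[g(X_{T'})|\cF_{n_0}]\le2g(X_{n_0})$. Letting $n\to\infty$,
$$
\P(\cT^c\,|\,\cF_{n_0})\le\P(T<\infty\,|\,\cF_{n_0})\le2r_0^s\,g(X_{n_0}).
$$
Almost surely on $\cT^c$, the left side tends to one as $n_0\to\infty$, by L\'evy's zero-one law. There the right side has lower limit zero, since every site is visited. Hence $\P(\cT^c)=0$.
\end{proof}

\section{On the geometry of the limit shape}\label{sec5}

\begin{proof}[Proof of Proposition \ref{geom}]
In \textsc{Step I} we turn \eqref{steady} for radial $b$ into an obstacle problem, by a radial version of Baiocchi's transform \cite{Ba}. In \textsc{Step II} we show that the dilates of $\Omega:=\{u>0\}$ are strictly nested. Part (a) then follows in \textsc{Step III}, and part (b) is proved in \textsc{Step IV}.

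\smallskip\noindent
{\bf Step I.} For $x\neq0$ set
$$
z(x):=\int_1^\infty t^{d-3}u(tx)\,dt .
$$
This function is continuous, and $\{z>0\}=\Omega\setminus\{0\}$ because $\Omega$ is star-shaped. Given $\varphi\in C_c^\infty(\R^d\setminus\{0\})$, the smooth function $\Phi(x):=\int_0^1\varphi(tx)t^{-1}dt$ satisfies $x\cdot\nabla\Phi=\varphi$. By a change of variables and \eqref{steady},
$$
\int z\,\Delta\varphi=\int u\,\Delta\Phi=\int\chi\,b\cdot\nabla\Phi=\int\chi\varrho\,\varphi .
$$
Thus $\Delta z=\varrho\chi$ off the origin. Likewise, the transform $z_\lambda$ of $u_\lambda$ has $\Delta z_\lambda=\varrho\chi_\lambda$ there.

We recall two standard bounds (see \cite{Ca}), in a region where $c\le\varrho\le C$:
\begin{equation}\label{quad}
\sup_{\bB(y,r)}z\le Cr^2\ \text{ if }z(y)=0,\qquad\qquad\sup_{\bB(y,r)}z\ge cr^2\ \text{ if }y\in\overline\Omega .
\end{equation}
For the first, $\Delta z\le C$ bounds the mean of $z$ over $\bB(y,2r)$ by $Cr^2$, and $z\ge0$ is subharmonic. For the second, take $x\in\Omega$, apply the maximum principle to $z-c|\cdot-x|^2/(2d)$ on $\Omega\cap\bB(x,r)$, and let $x\to y$. The first bound applies to $z_\lambda$ too.

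\smallskip\noindent
{\bf Step II.} We claim that $\overline\Omega\subseteq\lambda\Omega$ for each $\lambda>1$. If not, pick $y\in\partial\Omega\setminus\lambda\Omega$, so that $z(y)=z_\lambda(y)=0$. The function $W:=z_\lambda-z$ is non-negative by \eqref{mono}, and it is harmonic in $\Omega\setminus\{0\}$. Since $u_\lambda(0)>u(0)$, it is positive on the boundary of a small closed ball $\bB_0\subseteq\Omega$ about the origin. The function $z$ is subharmonic and vanishes on $\partial\Omega$, so by the maximum principle $W\ge a_0z$ on $\Omega\setminus\bB_0$, for some $a_0>0$.

Take $r_0$ with $\bB(y,4r_0)\cap\bB_0=\emptyset$. Suppose $W\ge az$ on $\Omega\cap\bB(y,r)$, for some $a>0$ and $r\le r_0$. Let $x\in\Omega\cap\bB(y,r/2)$ and $D:=\dist(x,\Omega^c)$. On $\bB(x,D)\subseteq\Omega\cap\bB(y,r)$ the function $W-az$ is non-negative, with Laplacian at most $-ac$. By the first bound in \eqref{quad},
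$$
(W-az)(x)\ge acD^2/(2d)\ge ac'z(x),
$$
where $c'>0$ does not depend on $a$, $r$ or $x$. By induction, $z_\lambda\ge W\ge a_0(1+c')^kz$ on $\bB(y,2^{-k}r_0)$. For large $k$ this contradicts the upper bound in \eqref{quad} for $z_\lambda$ and the lower bound for $z$.

\smallskip\noindent
{\bf Step III.} By Step II, the volume of $\partial\Omega$ is at most $\lambda^d-1$ times that of $\Omega$ for each $\lambda>1$, hence is zero. Off $\overline\Omega$ we have $\varrho\chi=\Delta z=0$. Therefore $\bK=\overline\Omega$ and $\chi=\bI_\bK$. Further, $(1-\ep)\bK$ is a compact subset of $\Omega$, and $(1+\ep)\bK$ is a neighborhood of $\bK$. So \eqref{solid} follows from Theorem \ref{shape}.

Testing \eqref{steady} against a homogeneous harmonic polynomial $H$ of degree $k\ge1$ gives $0=\int_\bK b\cdot\nabla H=k\int_\bK H\varrho$, which is the stated mean value property. If $\bK$ is a ball about the origin, then $\varrho$ is orthogonal on the unit sphere to all spherical harmonics of positive degree, so it is constant there. Conversely, if $\varrho$ is constant on the sphere, then by uniqueness the star-shaped set $\bK$ is invariant under rotations, hence is a ball.

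\smallskip\noindent
{\bf Step IV.} Multiplying $b$ and $u$ by the same constant preserves \eqref{steady}. So we may take $b=\ep\,\vec e_r+(2+\cos\theta)\,\vec e_\theta$ and, passing to a dilate of the steady state, assume that $\max_{x\in\bK}|x|=1$.

By Lemma \ref{Kconf} and Gronwall's inequality for $\dist(x_t,\bK)^2$, a solution of $\dot x_t=-b(x_t)$ that starts in $\bK$ stays in $\bK$. Along such a solution $|d\log r/d\theta|\le\ep$. Starting from a point of $\bK$ of norm one, it thus makes a full turn while its norm remains at least $e^{-2\pi\ep}$. Since $\bK$ is star-shaped, it contains $\bB:=\bB(0,1/2)$ when $\ep$ is small.

Testing \eqref{steady} against $|x|^2$ gives $4\int u=2\int\chi\,b\cdot x\le2\pi\ep$. Fix $\varphi\in C_c^\infty(\bB\setminus\{0\})$ with $\int\varphi\,r^{-1}\sin\theta\,dx=1$. We have $\dv b=(\ep-\sin\theta)/r$, so if $\chi=1$ a.e.\ on $\bB$, then
$$
1-O(\ep)=\int b\cdot\nabla\varphi=\int u\,\Delta\varphi=O(\ep),
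$$
which is false for small $\ep$. Hence $\int_\bB(1-\chi)>0$, and part (b) follows from the weak convergence in Theorem \ref{shape}(a).
\end{proof}

\end{document}
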